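# A counting proof of the perfect set theorem at limits of measurable cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lücke and Müller proved a perfect set theorem for $\Sigma_1$-definable subsets of $\mathcal P(\kappa)$, where $\kappa$ is a limit of measurable cardinals. We give a short, self-contained proof that works for every cofinality of $\kappa$. A counting argument replaces their analysis of a tree of iterations. A short supplement recovers Schlutzenberg's extension to arbitrary ordinal parameters.

## 1. Introduction

We work in ZFC. Throughout, $\kappa$ is a limit of measurable cardinals and $\mu=\operatorname{cf}(\kappa)$. The basic neighbourhoods of $c\in{}^\mu\kappa$ are the sets $\{d: d{\restriction}\xi=c{\restriction}\xi\}$ for $\xi<\mu$. Those of $x\in\mathcal P(\kappa)$ are the sets $\{y:y\cap\eta=x\cap\eta\}$ for $\eta<\kappa$.

**Theorem 1** (Lücke–Müller [4, Theorem 1.1]). *Let $D\subseteq\mathcal P(\kappa)$ be definable by a $\Sigma_1$-formula with parameters in $H(\kappa)\cup\{\kappa\}$. If $|D|>\kappa$, then there is a map $\iota:{}^\mu\kappa\to D$ that is a homeomorphism onto its range.*

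### Previous proofs

Lücke and Müller take $\iota(c)=j_c(x)$, where $x$ is a single element of $D$ and the $j_c$ are iterated ultrapower embeddings that fix the parameters. These images lie in $D$ by upward absoluteness. The difficulty is to make them split.

To do this, they choose $x$ outside the $\kappa$-th iterates of $V$ by a cofinal sequence of normal measures. This yields an inequality between $x$ and one of its images. They transfer the inequality to later iterates, using iteration lengths $\lambda_{\beta+1}=\lambda_\beta+j_{0,\lambda_\beta}(\lambda)$ and identifying tails of iterations with iterations computed inside the iterates. The construction builds four tree-indexed systems satisfying eleven conditions [4, Lemma 2.1]. A second lemma [4, Lemma 2.2] treats the branches, using the linear iterability theorem [6, Theorem 3.3].

Schlutzenberg [5, §3] extended the theorem to arbitrary ordinal parameters. His argument also uses linear iterations of $V$, together with an analysis of their fixed points by copying and absorbing iterations [5, §2.2]. I know of no other proof of Theorem 1. The related theorem of Dimonte, Iannella and Lücke [1] allows other parameters, but it assumes an I2-embedding and concerns countable cofinality.

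### What is new

We keep Lücke and Müller's idea of taking images of one point. The new step is Lemma 3, which obtains splitting by counting.

Suppose that $x\ne x'$ agree below a measurable cardinal $\delta$ and first differ at $\gamma$. Then $j(x)$ and $j(x')$ first differ at $j(\gamma)$. Ultrapowers by a measure on $\delta$ can send $\gamma$ to many places, so one of $x,x'$ has many images. Hence a set with few images is determined by its part below $\delta$, and there are few such sets.

This argument never compares $x$ with its images and never works inside an iterate. We can therefore define each embedding in one step, by functions of finite support, as in Kunen's presentation of iterated ultrapowers [2]. We need no normal measures, direct limits, tails of iterations or $\kappa$-th iterates. Well-foundedness is proved directly in one paragraph.

Sections 2–4 are the complete proof of Theorem 1. They assume only the inaccessibility of measurable cardinals, Łoś's argument, the Mostowski collapse and upward absoluteness of $\Sigma_1$-formulas. Section 5, which is not needed for Theorem 1, recovers Schlutzenberg's stronger results in the same setting.

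## 2. Ultrapowers with finite support

The material in this section is standard, but we include the proofs.

Since $\kappa$ is a limit of inaccessible cardinals, $H(\kappa)=V_\kappa$ has size $\kappa$. Fix an increasing sequence $\langle\kappa_\xi:\xi<\mu\rangle$ cofinal in $\kappa$. Let $E$ be the set of measurable cardinals below $\kappa$, omitting those $\le\mu$ if $\kappa$ is singular. For each $\delta\in E$ fix a nonprincipal $\delta$-complete ultrafilter $U_\delta$ on $\delta$.

A *list* is a sequence $p=\langle p(i):i<\ell\rangle$ of elements of $E$, of any ordinal length. Entries may repeat and need not increase.

- A list is *above $\theta$* if all its entries exceed $\theta$. We write $q\sqsupseteq_\theta p$ if $q=p^\frown r$ for some, possibly empty, list $r$ above $\theta$.
- A list is *short* if its length is less than $\kappa$ and its entries are bounded below $\kappa$. Short lists lie in $V_\kappa$, so there are $\kappa$ of them.
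- A list $q$ is *tame* if for every $\theta<\kappa$ there is a short $p$ with $q\sqsupseteq_\theta p$. In particular, short lists are tame.

Let $\Omega_p=\prod_{i<\ell}p(i)$. A function on $\Omega_p$, or a subset of $\Omega_p$, is *finitely supported* if it depends on only finitely many coordinates. A set $A\subseteq\Omega_p$ with support $i_1<\dots<i_n$ is *large* if
$$
\forall^{U_{p(i_1)}}t_{i_1}\ \cdots\ \forall^{U_{p(i_n)}}t_{i_n}\quad (t\in A),
\tag{1}
$$
where $\forall^U s\,P(s)$ means $\{s:P(s)\}\in U$.

These quantifiers commute with negation and conjunction, and dummy quantifiers have no effect. So largeness does not depend on the chosen support, and the large sets form an ultrafilter on the algebra of finitely supported sets. "Almost everywhere" (a.e.) means on a large set. Applying completeness to one coordinate at a time, starting with the last, gives:

$(\ast)$ *A finitely supported function on $\Omega_p$ whose range has size less than every entry of $p$ is constant a.e.*

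Countably many large sets $A_n$ always have a common point $t$. To find one, choose $t_i$ by recursion on $i<\ell$, keeping formula (1) true for each $A_n$ when the values already chosen are substituted and their quantifiers deleted. At step $i$, each $A_n$ requires at most that $t_i$ belong to one set in $U_{p(i)}$, so countable completeness provides $t_i$. Limit stages preserve the condition because supports are finite.

Now form the ultrapower of $V$ consisting of the finitely supported functions on $\Omega_p$, with equality and membership interpreted a.e. Łoś's theorem holds with its usual proof, since witnesses can be chosen as functions of the finitely many relevant coordinates. Membership is set-like as usual. It is also well-founded: if $f_{n+1}\in f_n$ a.e. for all $n$, the previous paragraph gives a $t$ with $f_{n+1}(t)\in f_n(t)$ for all $n$.

Let $M_p$ be the transitive collapse of the ultrapower, and let $[f]_p$ be the element represented by $f$. The constant functions give an elementary embedding
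$$
j_p:V\to M_p .
$$
For the empty list, $j_\varnothing$ is the identity.

**Lemma 2.**

(a) *If $q\sqsupseteq_\theta p$, then $j_q$ and $j_p$ agree on $V_{\theta+1}$. Consequently $j_q(x)\cap\theta=j_p(x)\cap\theta$ for all $x\subseteq\kappa$.*

(b) *Let $p$ be short and $\gamma<\kappa$. Then $j_p(\gamma)<\kappa$. Suppose also that $\delta\in E$ and $\delta\le\gamma$, and let $q_\lambda$ be $p$ followed by $\lambda$ copies of $\delta$. Then $|j_{q_\lambda}(\gamma)|=\lambda$ for all sufficiently large cardinals $\lambda<\kappa$.*

(c) *For any list $q$, every finitely supported $f:\Omega_q\to\kappa$ is bounded below $\kappa$ on a large set. If $q$ is tame, then $j_q(\kappa)=\kappa$.*

*Proof.* (a) Write $q=p^\frown r$, and let $f:\Omega_p\times\Omega_r\to V_{\theta+1}$ be finitely supported. Every entry of $r$ exceeds $|V_{\theta+1}|$. So by $(\ast)$ each $f(t,\cdot)$ has an a.e. constant value $g(t)$. Then $g$ is finitely supported and $f(t,u)=g(t)$ a.e.

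Thus the functions into $V_{\theta+1}$ give isomorphic parts of the two ultrapowers, and the isomorphism respects constant functions. These parts are closed under taking members, so corresponding elements have the same collapse. The second assertion follows because $j(x)\cap\theta=j(x\cap\theta)\cap\theta$ for both embeddings $j$.

(b) Let $\nu<\kappa$ be an infinite cardinal bounding $\gamma$ and the length and entries of $p$, and let $\lambda\ge2^\nu$. For either $p$ or $q_\lambda$ there are at most $\lambda$ finite supports, and each supports at most $\nu^\nu\le\lambda$ functions into $\gamma$. So $j_p(\gamma)$ and $j_{q_\lambda}(\gamma)$ have size at most $\lambda$.

Conversely, the $\lambda$ new coordinate functions $t\mapsto t_i$ of $q_\lambda$ take values in $\delta\subseteq\gamma$. Any two of them differ a.e., because $U_\delta$ is nonprincipal.

(c) If $\kappa$ is regular, then $f$ is bounded because it has fewer than $\kappa$ values. If $\kappa$ is singular, apply $(\ast)$ to the function sending $t$ to the least $\xi<\mu$ with $f(t)<\kappa_\xi$.

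It follows that $j_q(\kappa)=\sup_{\theta<\kappa}j_q(\theta)$. If $q$ is tame and $\theta<\kappa$, take a short $p$ with $q\sqsupseteq_\theta p$. Then $j_q(\theta)=j_p(\theta)<\kappa$ by (a) and (b). ∎

## 3. The counting lemma

Call $x\subseteq\kappa$ *wide* if for every short $p$, every $\theta<\kappa$ and every infinite cardinal $\lambda<\kappa$, there is an $\eta<\kappa$ such that
$$
\bigl|\{\,j_q(x)\cap\eta\ :\ q\text{ short},\ q\sqsupseteq_\theta p\,\}\bigr|>\lambda .
\tag{2}
$$

**Lemma 3.** *At most $\kappa$ subsets of $\kappa$ are not wide.*

*Proof.* There are only $\kappa$ triples $(p,\theta,\lambda)$. Fix one, and let $X$ be the set of all $x\subseteq\kappa$ for which (2) fails for every $\eta<\kappa$. Choose $\delta\in E$ with $\delta>\theta$. It suffices to show that $x\mapsto x\cap\delta$ is injective on $X$, since then $|X|\le2^\delta<\kappa$.

Suppose that $x,x'\in X$ are distinct and $\gamma=\min(x\triangle x')\ge\delta$. Put
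$$
\Gamma=\{\,j_q(\gamma): q\text{ short},\ q\sqsupseteq_\theta p\,\}.
$$
By elementarity, $j_q(\gamma)=\min(j_q(x)\triangle j_q(x'))$. So whenever $j_q(\gamma)<\eta$, this ordinal is determined by the pair $(j_q(x)\cap\eta,\ j_q(x')\cap\eta)$. Since $x,x'\in X$, we get $|\Gamma\cap\eta|\le\lambda\cdot\lambda=\lambda$ for every $\eta<\kappa$.

But by Lemma 2(b), $\Gamma$ contains an ordinal of every sufficiently large cardinality below $\kappa$. Hence $|\Gamma\cap\eta|=\eta>\lambda$ for every sufficiently large inaccessible $\eta<\kappa$. This is a contradiction. ∎

## 4. Proof of Theorem 1

Write $D=\{y\subseteq\kappa:\varphi(y,\kappa,z)\}$, where $\varphi$ is $\Sigma_1$ and $z\in V_\rho$ for some $\rho<\kappa$. If $q$ is tame and above $\rho$, then $j_q$ fixes $z$ by Lemma 2(a) and fixes $\kappa$ by Lemma 2(c). So for $y\in D$, the statement $\varphi(j_q(y),\kappa,z)$ holds in $M_q$, and hence in $V$. That is,
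$$
j_q[D]\subseteq D\quad\text{for every tame $q$ above }\rho .
\tag{3}
$$
This is our only use of definability. Since $|D|>\kappa$, Lemma 3 gives a wide $x\in D$.

**The construction.** For $\xi<\mu$ let $B_\xi=\xi\times\kappa_\xi$. This set has fewer than $\kappa$ subsets. Since $x$ is wide, for each short $p$, each $\theta<\kappa$ and each $\xi<\mu$ we can fix an ordinal $\eta=\eta(p,\theta,\xi)<\kappa$ and short lists
$$
q(p,\theta,\xi,s)\sqsupseteq_\theta p\qquad(s\subseteq B_\xi)
$$
such that the sets $j_{q(p,\theta,\xi,s)}(x)\cap\eta$ are distinct for distinct $s$. Increasing $\eta$, we may assume that $\eta\ge\max(\theta,\kappa_\xi)$.

Identify each $c\in{}^\mu\kappa$ with its graph. Define $p^c_\xi$ and $\theta^c_\xi$ for $\xi<\mu$ by $p^c_0=\varnothing$, $\theta^c_0=\rho$ and
$$
p^c_{\xi+1}=q(p^c_\xi,\theta^c_\xi,\xi,\ c\cap B_\xi),
\qquad
\theta^c_{\xi+1}=\eta(p^c_\xi,\theta^c_\xi,\xi),
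$$
taking unions at limit stages. Since $\xi<\operatorname{cf}(\kappa)$, each $p^c_\xi$ is short and each $\theta^c_\xi$ is less than $\kappa$. Set
$$
p^c=\bigcup_{\xi<\mu}p^c_\xi,\qquad \iota(c)=j_{p^c}(x).
$$

The ordinals $\theta^c_\xi$ are nondecreasing and cofinal in $\kappa$, and $p^c\sqsupseteq_{\theta^c_\xi}p^c_\xi$ for all $\xi$. Hence $p^c$ is tame and above $\rho$, so $\iota(c)\in D$ by (3). Moreover, Lemma 2(a) gives
$$
\iota(c)\cap\theta^c_\xi=j_{p^c_\xi}(x)\cap\theta^c_\xi .
\tag{4}
$$

**The map $\iota$ is an embedding.** We claim that for all $c,d\in{}^\mu\kappa$ and $\xi<\mu$,
$$
c\cap B_\xi=d\cap B_\xi
\iff
\iota(c)\cap\theta^c_{\xi+1}=\iota(d)\cap\theta^c_{\xi+1}.
\tag{5}
$$

If the left side holds, the recursions for $c$ and $d$ agree through stage $\xi+1$, and (4) gives the right side.

Otherwise, let $\zeta\le\xi$ be least with $c\cap B_\zeta\ne d\cap B_\zeta$. The recursions agree at stage $\zeta$. They then use the same ordinal $\eta=\theta^c_{\zeta+1}=\theta^d_{\zeta+1}$ but different sets $s$. By (4) and the choice of the lists, $\iota(c)$ and $\iota(d)$ differ below $\eta\le\theta^c_{\xi+1}$. This proves (5).

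Since the sets $B_\xi$ cover $\mu\times\kappa$, (5) shows that $\iota$ is injective.

Next, the sets $N_\xi=\{d:d\cap B_\xi=c\cap B_\xi\}$ form a neighbourhood base at $c$. Indeed, $N_\xi$ contains every $d$ extending $c{\restriction}\xi$. Conversely, for $\zeta<\mu$ the range of $c{\restriction}\zeta$ is bounded in $\kappa$. So $c{\restriction}\zeta\subseteq B_\xi$ for some $\xi$, and then every $d\in N_\xi$ extends $c{\restriction}\zeta$.

By (5), $\iota$ maps this base onto a neighbourhood base at $\iota(c)$ in $\operatorname{ran}(\iota)$. Thus $\iota$ is a homeomorphism onto its range, and Theorem 1 is proved. ∎

## 5. Supplement: ordinal parameters

The following results are due to Schlutzenberg [5]. Parts (ii) and (iii) strengthen Theorems 1.4 and 1.3 of [4], respectively.

**Theorem 4.** *Let $D\subseteq\mathcal P(\kappa)$ be $\Sigma_1$-definable with parameters in $H(\kappa)\cup\mathrm{Ord}$, and suppose that $|D|>\kappa$. Then:*

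(i) *The conclusion of Theorem 1 holds.*

(ii) *No well-ordering of $D$ is $\Sigma_1$-definable with such parameters.*

(iii) *If $\mu>\omega$, then some two distinct elements of $D$ have unbounded intersection.*

Lemmas 5 and 6 are versions, for lists only, of the commutation and fixed-point lemmas in [5, §2.2]. The underlying ideas go back to Kunen [3]. With finite supports the proofs need no copying or absorption. I claim no new idea for the deductions of (ii) and (iii).

**Lemma 5.** *Let $f$ be a finitely supported function on $\Omega_p$, regarded also as a function on $\Omega_{p^\frown r}$.*

(a) *If the values of $f$ are ordinals fixed by $j_r$, then $[f]_{p^\frown r}=[f]_p$.*

(b) *If $p$ is short, there is a $\sigma_p<\kappa$, depending only on $p$, such that $[f]_{p^\frown r}=j_r([f]_p)$ whenever $r$ is above $\sigma_p$. In particular, $j_{p^\frown r}=j_r\circ j_p$ for such $r$.*

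*Proof.* All functions and sets considered on these product spaces are finitely supported.

(a) The map $[g]_p\mapsto[g]_{p^\frown r}$ is order-preserving on ordinals, so $[f]_p\le[f]_{p^\frown r}$.

For an ordinal-valued $g$ on $\Omega_p\times\Omega_r$, put $g^*(t)=[g(t,\cdot)]_r$. By the order of the quantifiers in (1), the map $[g]_{p^\frown r}\mapsto[g^*]_p$ is well defined and order-preserving. Since $f^*(t)=j_r(f(t))=f(t)$, we also get $[f]_{p^\frown r}\le[f]_p$.

(b) Let $\sigma_p<\kappa$ be an infinite cardinal bounding $2^{|\Omega_p|}$ and the length of $p$. For $A\subseteq\Omega_p\times\Omega_r$, the section $A_u=\{t:(t,u)\in A\}$ has an a.e. constant value $B$, by $(\ast)$. So $A$ is large if and only if $B$ is large, which holds if and only if $A_u$ is large for almost every $u$. Therefore
$$
[g]_{p^\frown r}\ \longmapsto\ \bigl[\,u\mapsto[g(\cdot,u)]_p\,\bigr]_r
$$
is an embedding of $(M_{p^\frown r},\in)$ into the transitive class $\{[G]_r\mid G:\Omega_r\to M_p\}$.

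This embedding is onto. Given $G$, choose for each value of $G$ a representing function on $\Omega_p$ and a finite support for it. Let $g_u$ be the function chosen for $G(u)$. By $(\ast)$, its support is the same for all $u$ in some large set. Put $g(t,u)=g_u(t)$ for these $u$, and $g(t,u)=\varnothing$ otherwise. Then $g$ is finitely supported and is mapped to $[G]_r$.

An isomorphism between transitive classes is the identity. Taking $g=f$ gives the claim. ∎

**Lemma 6.** *For every ordinal $\beta$ there is a $\theta<\kappa$ such that $j_q(\beta)=\beta$ for all tame $q$ above $\theta$.*

*Proof.* Let $\beta$ be the least counterexample. For $\alpha<\beta$ let $\theta(\alpha)$ be the least witness for $\alpha$. Take a tame $q$ with $j_q(\beta)>\beta$. Then $\beta=[f]_q$ for some $f:\Omega_q\to\beta$.

Apply Lemma 2(c) to $t\mapsto\theta(f(t))$. After changing $f$ to $0$ outside a large set, we get a $\theta<\kappa$ with $\theta(f(t))\le\theta$ for all $t$. Increase $\theta$ so that it also bounds the entries of $q$ on the support of $f$.

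Write $q=p^\frown r$, with $p$ short and $r$ above $\theta$. Then $f$ depends only on the coordinates of $p$. The list $r$ is tame, being a final segment of a tame list, so $j_r$ fixes the values of $f$. Lemma 5(a) gives $\beta=[f]_p$.

Now let $r'$ be any tame list above $\max(\theta,\sigma_p)$. By both parts of Lemma 5,
$$
j_{r'}(\beta)=[f]_{p^\frown r'}=[f]_p=\beta .
$$
So $\beta$ is not a counterexample. ∎

*Proof of Theorem 4.* By Lemmas 2(a) and 6, there is a $\rho<\kappa$ such that, for every tame $q$ above $\rho$, the embedding $j_q$ fixes $\kappa$ and the finitely many parameters in question. For (ii), we include the parameters of a supposed well-ordering $\prec$. Then (3) holds, and Section 4 proves (i) without change.

Fix a wide $x\in D$. By Lemma 2(a), $x$ is unbounded in $\kappa$. By wideness we can recursively choose short lists $p_n$, for $n<\omega$, such that $j_{p_n}(x)\ne x$ and $p_n$ is above $\rho$, $\kappa_n$ and all $\sigma_{p_m}$ with $m<n$.

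Let $r_n=p_n{}^\frown p_{n+1}{}^\frown\cdots$. These lists are short if $\mu>\omega$. If $\mu=\omega$, they are tame because the $\kappa_n$ are cofinal in $\kappa$. Lemma 5(b) gives
$$
j_{r_n}=j_{r_{n+1}}\circ j_{p_n}.
$$

(ii) By upward absoluteness, all these embeddings restrict to order-preserving maps of $(D,\prec)$ into itself. Such a map never moves a point of a well-ordering down, so $x\prec j_{p_n}(x)$. Applying $j_{r_{n+1}}$ gives $j_{r_{n+1}}(x)\prec j_{r_n}(x)$ for every $n$, a contradiction.

(iii) No ordinal $\alpha$ is moved by every $j_{p_n}$, since otherwise the ordinals $j_{r_n}(\alpha)$ would descend in the same way. As $\mu>\omega$, some $j_{p_n}$ therefore fixes unboundedly many elements of $x$. These elements lie in both $x$ and $j_{p_n}(x)$, which are distinct members of $D$. ∎
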